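# A short proof of Dimca's theorem on the degree of the gradient map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimca proved that the complement of a projective hypersurface $\{h=0\}\subset\mathbb P^n$ is obtained, up to homotopy, from a generic hyperplane section by attaching $\deg(\operatorname{grad}h)$ cells of dimension $n$. We give a direct proof by elementary Morse theory. The Milnor fibre induces a complete metric on the complement. In this metric, the gradient of the modulus of a unit linear form has length equal to the sine of the angle between that form and $\operatorname{grad}h$. This identity both counts the critical points and controls the flow at infinity. The same method proves Dimca's companion theorem on Milnor fibres.

## 1. Introduction

Let $n\ge1$, and let $h\in\mathbb C[x_0,\dots,x_n]$ be homogeneous of degree $m\ge1$, not necessarily reduced. Put $V=\{h=0\}\subset\mathbb P^n$ and $D=D(h)=\mathbb P^n\setminus V$. We identify hyperplanes with points of the dual space $\check{\mathbb P}^n$. By Euler's identity $dh_x(x)=m\,h(x)$, the gradient map
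$$\gamma:D\to\check{\mathbb P}^n,\qquad [x]\mapsto[dh_x]$$
is well defined. Its degree is the number of points in a generic fibre, and is $0$ if $\gamma$ is not dominant.

**Theorem A** ([D, Theorem 1]; for nonreduced $h$, [DP, Theorem 1]). *For a generic hyperplane $H$, the space $D$ is homotopy equivalent to a CW complex obtained from $D\cap H$ by attaching $\deg\gamma$ cells of dimension $n$. In particular,*
$$\deg\gamma=(-1)^n\chi(D\setminus H).$$

Dimca adds that "generic" can be taken to mean "transversal to a stratification of $V$". We prove this too, as well as the second theorem of his paper.

**Theorem B** ([D, Theorem 3]). *Let $f$ be a generic homogeneous polynomial of degree $e\ge1$. Put $F=\{f=1\}$ and $N=\{h=0\}$ in $\mathbb C^{n+1}$. Then $g=|h|^2$ is a Morse function on $F\setminus N$, and $F$ is homotopy equivalent to a CW complex obtained from $F\cap N$ by attaching one $n$-cell for each critical point of $g$.*

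### Previous proofs

The proof of Theorem A in [D, DP] has two parts. The existence of the cells is quoted from Hamm's affine Lefschetz theorem [Ha], or from stratified Morse theory. The cells are then counted using polar curves and affine Lefschetz pencils [N, CD]. The proof of Theorem B uses another theorem of Hamm, whose hypotheses are checked by an induction over Thom–Whitney stratifications.

The numerical formula has since been reproved by Fassarella and Medeiros [FM, Corollary 4.3], using a Gauss–Bonnet theorem for divisor complements; by Aluffi [A, Corollary 3.6], using Chern–Schwartz–MacPherson classes; and by Siersma and Tibăr [ST, §2], using Lê's theorem on complex links. These arguments do not give the cell attachment for $(D,D\cap H)$. For hyperplane arrangements there are Morse-theoretic treatments by Randell [R] and Yoshinaga [Y].

The closest work in method is that of Maxim, Rodriguez and Wang [MRW], which builds on [LMW]; see also Kaveh [K]. They show that a generic linear form $\ell$ on a smooth closed affine variety satisfies the Palais–Smale condition [PS], because the conormal projection is generically a finite covering. Combining this with the generic local triviality of algebraic maps, they obtain a Lefschetz theorem for a general level $\{\ell=c\}$. This does not directly give Theorem A: on the Milnor fibre $\{h=1\}$, with $m>1$, only the level $c=0$ descends to $D$.

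### What is new

The contribution is the proof. I take from [D, R] the use of the Milnor fibre, and from [LMW, MRW] the idea that generic properness bounds a gradient from below. Working on $D$ itself, with the metric induced by the Milnor fibre, gives the identity
$$\|\nabla\phi(p)\|=\sin\angle\bigl(H,\gamma(p)\bigr),\qquad \phi=|\ell|/|h|^{1/m},\quad H=\{\ell=0\},\quad\|\ell\|=1 .$$
It produces the cells and their number at once. The gradient flow runs all the way down to $D\cap H$, so no fibration theorem is needed.

Sections 2 and 3 contain the whole proof of Theorem A. Apart from textbook topology, they use only a dimension count, Sard's theorem and the local model of a Morse critical point. They use no Lefschetz theorem, polar curve, stratification, isotopy lemma, resolution of singularities or characteristic class. Section 4 proves the transversality refinement, and Section 5 proves Theorem B.

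## 2. Morse theory with a gradient bounded below

The following is a variant of the Palais–Smale argument in which nothing is assumed about the regularity of the minimum set.

**Lemma 1.** *Let $M$ be a complete Riemannian manifold. Let $\phi:M\to[0,\infty)$ be continuous, and smooth outside $Z=\phi^{-1}(0)$. Suppose that for some $c>0$,*
$$\{p\in M\setminus Z:\ \|\nabla\phi(p)\|\le c\}\quad\text{is compact.}\tag{$*$}$$
*Suppose that all critical points in $M\setminus Z$ are nondegenerate of index $n$. Then they are finite in number, and $M$ is homotopy equivalent to $Z$ with one $n$-cell attached for each of them.*

*Proof.* The critical points form a discrete closed subset of a compact set, so there are finitely many. Write $M^a=\{\phi\le a\}$.

*Intervals without critical values.* Let $0\le a<b\le\infty$, and suppose that no critical point in $M\setminus Z$ has its value in $[a,b]$. By $(*)$, the field $v=-\nabla\phi/\|\nabla\phi\|^2$ has length at most some constant $C$ on $M^b\setminus M^a$. Its flow lowers $\phi$ at unit speed. By completeness, the trajectory of $p\in M^b\setminus M^a$ exists for $0\le t<\phi(p)-a$ and converges to a point of level $a$.

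For $0\le s\le1$, let $r_s(p)$ be its position at time $s(\phi(p)-a)$, and let $r_s$ fix $M^a$. Then
$$\operatorname{dist}\bigl(r_s(p),r_{s'}(p)\bigr)\le C\,|s-s'|\,\max(\phi(p)-a,0).$$
This estimate extends the continuity of the flow to $s=1$ and to the points of $M^a$. Hence $M^b$ deformation retracts onto $M^a$. Note that $a=0$ and $b=\infty$ are allowed.

*Passing a critical value $y>0$.* We use the standard local construction [M, proof of Theorem 3.2]. For small $\varepsilon>0$, it changes $\phi$, inside small compact Morse charts around the critical points of level $y$, to a function $\psi$ such that:

- $\{\psi\le y+\varepsilon\}=M^{y+\varepsilon}$;
- $\psi$ has no critical value in $[y-\varepsilon,y+\varepsilon]$;
- $\{\psi\le y-\varepsilon\}$ deformation retracts onto $M^{y-\varepsilon}$ with one $n$-cell attached for each of these critical points.

These are computations within the charts and need no properness. For small $\varepsilon$, the function $\psi$ is still positive off $Z$ and satisfies $(*)$. So the first part retracts $M^{y+\varepsilon}$ onto $\{\psi\le y-\varepsilon\}$.

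Going from $M^0=Z$ to $M^\infty=M$, and transporting attaching maps along homotopy equivalences [M, Lemmas 3.6 and 3.7], gives the result. Each attaching $(n-1)$-sphere can be pushed off the earlier $n$-cells, so all cells may be attached to $Z$. ∎

In our applications $Z$ is an algebraic set, hence triangulable. Taking the attaching maps cellular then gives a CW complex.

## 3. Proof of Theorem A

We use the standard Hermitian norm on $\mathbb C^{n+1}$ and its dual, and two elementary facts.

**(F1)** For nonzero covectors $\alpha,\xi$, let $\sigma(\alpha,\xi)=\operatorname{dist}(\alpha,\mathbb C\xi)/\|\alpha\|$, the sine of the angle between the lines they span. This is a continuous function on $\check{\mathbb P}^n\times\check{\mathbb P}^n$ that vanishes exactly on the diagonal, and
$$\bigl\|\alpha|_{\ker\xi}\bigr\|=\|\alpha\|\,\sigma(\alpha,\xi).$$
Indeed, in unitary coordinates with $\ker\xi=\{x_0=0\}$, both sides equal $(|\alpha_1|^2+\dots+|\alpha_n|^2)^{1/2}$.

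**(F2)** Let $u$ be a nowhere zero holomorphic function on a Hermitian manifold of complex dimension $n$. Since $\log|u|=\operatorname{Re}\log u$ locally, we have $\|\nabla|u|\|=\|du\|$, the operator norm. A nondegenerate critical point of $u$ is a nondegenerate critical point of $|u|$ of index $n$, because $\operatorname{Re}(z_1^2+\dots+z_n^2)$ has signature $(n,n)$.

**The choice of $H$.** Let $\Gamma\subset\mathbb P^n\times\check{\mathbb P}^n$ be the closure of the graph of $\gamma$. It is irreducible of dimension $n$. The complement of the graph in it,
$$E=\Gamma\cap(V\times\check{\mathbb P}^n),$$
therefore has dimension less than $n$. So the projection $B$ of $E$ to $\check{\mathbb P}^n$ is a proper closed subvariety. Since $\Gamma$ is compact, $\gamma$ is proper over $\check{\mathbb P}^n\setminus B$.

Let $U$ be the set of regular values of $\gamma$ outside $B$. It is Zariski open, and dense by Sard's theorem. Over $U$, the map $\gamma$ is a covering with $\deg\gamma$ sheets. Fix $H=\{\ell=0\}\in U$, with $\|\ell\|=1$.

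**Step 1: the metric and the function.** The Milnor fibre $X=\{h=1\}$ is a closed submanifold of $\mathbb C^{n+1}$, so its induced metric is complete. The $m$-th roots of unity act on $X$ freely and isometrically, with quotient $D$. Thus $D$ inherits a complete metric.

The function $|\ell|$ on $X$ descends to a function $\phi:D\to[0,\infty)$ with zero set $D\cap H$. Since $T_xX=\ker dh_x$, facts (F1) and (F2) give
$$\|\nabla\phi(p)\|=\sigma\bigl(H,\gamma(p)\bigr)\qquad\text{for }p\in D\setminus H.\tag{1}$$

**Step 2: condition $(*)$.** Put $K_c=\{p\in D:\sigma(H,\gamma(p))\le c\}$. Since $H\notin B$, this set is compact for small $c>0$. As $c\to0$, these sets decrease to $\gamma^{-1}(H)$.

This fibre contains no point of $H$: if $dh_x=\lambda\ell$ with $x\in X$, then $\lambda\ell(x)=m\ne0$ by Euler's identity. Hence $K_c$ is a compact subset of $D\setminus H$ for small $c$. By (1), this is condition $(*)$.

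**Step 3: the critical points.** By (1), the critical points of $\phi$ in $D\setminus H$ are the $\deg\gamma$ points of $\gamma^{-1}(H)$. Let $x\in X$ lie over one of them, and choose linear coordinates $z_0,\dots,z_n$ with $z_0=\ell$. Since $T_xX=\ker\ell$, near $x$ the hypersurface $X$ is a graph $z_0=u(z_1,\dots,z_n)$. In the local coordinates $z_1,\dots,z_n$ on $D$,
$$\phi=|u|,\qquad \gamma=[\,1:-\partial_1u:\dots:-\partial_nu\,].$$
So the Jacobian matrix of $\gamma$ is minus the Hessian of $u$. It is invertible because $H$ is a regular value. By (F2), the critical point of $\phi$ is nondegenerate of index $n$.

Lemma 1 now shows that $D$ is homotopy equivalent to $D\cap H$ with $\deg\gamma$ cells of dimension $n$ attached.

Finally, $D\cap H=D(h|_H)$, so both spaces have finite homotopy type by induction on $n$. The Thom isomorphism $H_j(D,D\setminus H)\cong H_{j-2}(D\cap H)$ gives
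$$\chi(D\setminus H)=\chi(D)-\chi(D\cap H)=(-1)^n\deg\gamma .\qquad∎$$

## 4. Transversality is enough

We first remove the assumption that $H$ is a regular value.

**Proposition 2.** *The conclusion of Theorem A holds for every $H\notin B$.*

*Proof.* Steps 1 and 2 used only that $H\notin B$. Take $K=K_c$ as in Step 2. Let $\rho:D\to[0,1]$ be smooth, equal to $1$ near $K$, with compact support in $D\setminus H$. Choose $H'=\{\ell'=0\}\in U$ with $\|\ell'\|=1$, let $\phi'$ be the corresponding function, and put
$$\psi=\phi+\rho\,(\phi'-\phi).$$
As $\ell'\to\ell$, we have $\phi'\to\phi$ in $C^1$ on the support of $\rho$. So, for $\ell'$ close to $\ell$:

- $\psi$ vanishes on $D\cap H$ and is smooth and positive elsewhere;
- $\|\nabla\psi\|>c/2$ outside $K\cup H$;
- $\gamma^{-1}(H')\subset K$.

Since $\psi=\phi'$ near $K$, Step 3 shows that $\psi$ has exactly $\deg\gamma$ critical points, all nondegenerate of index $n$. Apply Lemma 1 to $\psi$. ∎

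It remains to see that hyperplanes transversal to a suitable stratification lie outside $B$. This is the classical existence of Thom stratifications for a function [Hi]. For completeness we include a proof, by the standard normalized blow-up argument.

**Proposition 3.** *There is a finite partition of $V$ into smooth locally closed subvarieties $S$ with the following property: if $(p,H)\in E$ and $p\in S$, then $H$ contains the projective tangent space of $S$ at $p$. Consequently, every hyperplane transversal to all the strata lies outside $B$, and Theorem A holds for it.*

*Proof.* By Noetherian induction, it suffices to find a dense Zariski open subset $S$ with this property in each irreducible closed $Y\subset V$.

Blow up $\Gamma$ along the preimage of $Y$ and normalize. This gives a surjection $\tilde\Gamma\to\Gamma$, and the preimage of $Y$ in $\tilde\Gamma$ is a finite union of irreducible divisors $G$. Let $S$ be the smooth locus of $Y$, minus the images of those $G$ that do not map onto $Y$.

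Consider one of the remaining $G$. At a general point of $G$, both $\tilde\Gamma$ and $G$ are smooth and $G\to S$ is a submersion. Near that point, lift the two projections to a nowhere zero holomorphic vector $x$ and covector $\xi$. Choose coordinates $(s_1,\dots,s_{n-1},t)$ with $G=\{t=0\}$ and $h(x)=t^r$, where $r\ge1$.

For $t\ne0$, the covector $\xi$ is a nonzero multiple of $dh_x$. Differentiating $h(x)=t^r$ and using Euler's identity gives
$$\xi(\partial_{s_j}x)=0,\qquad r\,\xi(x)=m\,t\,\xi(\partial_tx).$$
Letting $t\to0$, we see that along $G$ the covector $\xi$ kills $x$ and all $\partial_{s_j}x$. These vectors span the projective tangent space of $S$. The property therefore holds at general points of $G$, and by continuity at all points of $G$ over $S$. ∎

**Remark.** The property in Proposition 3 is Thom's condition $a_h$, and it persists under refinement. Every Whitney stratification of the zero set of a holomorphic function on a complex manifold satisfies Thom's condition for that function [BMM, P]. Applying this to the cone over $V$ minus its vertex, Proposition 2 also covers every hyperplane transversal to any Whitney stratification of $V$. Nothing else in this paper uses that result.

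## 5. Proof of Theorem B

The set $F\cap N$ may be singular, so we use one more classical fact, Łojasiewicz's gradient inequality [Ł]: there are $0<\theta<1$ and $C>0$ such that $|h(x)|^\theta\le C\|dh_x\|$ near $0\in\mathbb C^{n+1}$. Following Łojasiewicz, we take the gradient flow of $|h|^{1-\theta}$.

**The choice of $f$.** We require that:

1. $df_x\ne0$ for all $x\ne0$;
2. $df_x\notin\mathbb C\xi$ for all $([x],[\xi])\in E$;
3. $f|_X$ has only nondegenerate critical points.

Each condition holds on a dense Zariski open set of forms. The first says that $f$ defines a smooth projective hypersurface. For the other two, note that the linear map $f\mapsto df_x$ is surjective for each $x\ne0$. Failure of condition 2 at a given point of $E$ therefore imposes $n$ independent linear conditions on $f$, whereas $\dim E<n$. Surjectivity also shows that $(x,f)\mapsto d(f|_X)_x$ is transversal to the zero section of $T^*X$. By Sard's theorem, the constructible set where condition 3 fails has measure zero, so it lies in a proper subvariety.

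**The critical points.** Both $X\setminus\{f=0\}$ and $F\setminus N$ are unramified coverings of $D(fh)$. The function $h^e/f^m$ on $D(fh)$ pulls back to $f^{-m}$ on the first and to $h^e$ on the second. By condition 3, $h|_{F\setminus N}$ therefore has only nondegenerate critical points. By (F2), all positive powers of $|h|$, including $g$, are Morse functions on $F\setminus N$. They have the same critical points, all of index $n$.

**Condition $(*)$.** Apply the gradient inequality on a small sphere and rescale by homogeneity. This gives a constant $c_1>0$ with
$$\|x\|\,\|dh_x\|\ge c_1\|x\|^{m(1-\theta)}|h(x)|^\theta\qquad(x\ne0).$$
Since $F$ stays away from the origin, $\|x\|\,\|dh_x\|\ge c_2|h(x)|^\theta$ on $F$ for some $c_2>0$.

The metric $\|dx\|/\|x\|$ makes $\mathbb C^{n+1}\setminus\{0\}$ into the cylinder $S^{2n+1}\times\mathbb R$, so it is complete on the closed submanifold $F$. Put $\phi=|h|^{1-\theta}$ on $F$, so that $\phi^{-1}(0)=F\cap N$. In this metric, (F1) and (F2) give, on $F\setminus N$,
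$$\|\nabla\phi(x)\|=(1-\theta)\,\frac{\|x\|\,\|dh_x\|}{|h(x)|^{\theta}}\,\sigma(dh_x,df_x)\ \ge\ (1-\theta)\,c_2\,\sigma(dh_x,df_x).\tag{2}$$

By condition 1, the function $([x],[\xi])\mapsto\sigma(\xi,df_x)$ is continuous on the compact space $\Gamma$. By condition 2, its zeros lie over $D$. At a zero, $df_x$ is a nonzero multiple of $dh_x$, so $f(x)\ne0$ by Euler's identity. Hence, for small $c>0$, the set
$$\{[x]\in D:\ \sigma(dh_x,df_x)\le c\}$$
is a compact subset of $D(fh)$. Its preimage in the finite covering $F\setminus N$ is compact, so (2) gives $(*)$.

Lemma 1, with $M=F$ and $Z=F\cap N$, completes the proof. ∎

The corollaries in [D], including the minimality of arrangement complements, follow from Theorems A and B as they do there.
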